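\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
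\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[First-Order MFGs under Monotonicity and Growth Alone]{First-Order Time-Dependent Mean-Field Games under Monotonicity and Growth Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study first-order time-dependent mean-field games with local couplings and a monotone Hamiltonian that is only measurable in time and space. We prove existence of weak solutions under weak growth conditions, which allow non-separable Hamiltonians, arbitrarily fast growth in the momentum, and singularities at zero density. Under power growth or congestion growth, the $BV$ solutions have a maximal value function and, if the monotonicity is strict in the density, a unique density. Under power growth, every variational-inequality solution in the energy space solves the system. These results remove all four deviation hypotheses from the theorems of Gomes and \"U\c{c}er. They cover the congestion model throughout Lions' monotonicity range, except for one endpoint, where we show that existence fails. If the initial density has a vacuum and the Lagrangian is unbounded below, solutions still exist, but the value function may equal $-\infty$ at the initial time. An example shows that this cannot be avoided.
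\end{abstract}

\maketitle

\section{Introduction}

Mean-field games (MFGs) describe equilibria among a continuum of rational agents \cite{LL,HMC}. When the dynamics are deterministic and each agent reacts only to the density at its own position, the equilibrium solves a first-order system with a local coupling. We consider the following form of this system.

\begin{problem}[Mean-Field Game]\label{prob}
Let $Q:=(0,T)\times\Tt^d$. Let $H\colon Q\times\RR^d\times(0,\infty)\to\RR$ be measurable, with $H$ and $D_pH$ continuous in $(p,m)$ for a.e.\ $(t,x)$. Let $m_0\in C(\Tt^d;\RR^+_0)$, $m_0\not\equiv0$, and $u_T\in C^1(\Tt^d)$. Find a density $m\geq0$ and a value function $u$ such that
\begin{equation}\label{mfg}
\begin{cases}
-u_t+H(t,x,Du,m)=0,\\
m_t-\div\bigl(mD_pH(t,x,Du,m)\bigr)=0,\\
m(0,\cdot)=m_0,\quad u(T,\cdot)=u_T.
\end{cases}
\end{equation}
\end{problem}

For separable Hamiltonians, \eqref{mfg} is the optimality system of a convex problem, and duality gives weak solutions \cite{Car,CG}; see \cite{OPS} for the planning problem. Non-separable Hamiltonians generally lack this structure. The main example is Lions' congestion model \cite{Lions},
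\begin{equation}\label{model}
H(t,x,p,m)=a(t,x)\frac{|p|^\alpha}{(\kappa+m)^\tau}-f(t,x,m),
\qquad \kappa\geq0,\quad 0\leq\tau\leq\frac{4(\alpha-1)}{\alpha},
\end{equation}
where the restriction on $\tau$ is the monotonicity condition. For the viscous problem with $\alpha\leq2$, Achdou and Porretta \cite{AP} proved existence and uniqueness in this range, except at $(\alpha,\tau,\kappa)=(2,2,0)$. Without viscosity, Mu\~noz \cite{Mu1,Mu2} obtained classical solutions for smooth data, positive $m_0$, and Hamiltonians that blow up as $m\to0$. A vanishing viscosity limit for a related pedestrian model is studied in \cite{GM}.

Monotone operator methods give another approach. They yield solutions of a variational inequality for time-dependent problems \cite{FGT}. For stationary problems, \cite{FGU} treats power growth, congestion with $\tau\leq1$, and weak growth. The work closest to ours is that of Gomes and \"U\c{c}er \cite{GU}. For monotone Hamiltonians with power growth, they solve Problem~\ref{prob} with $u\in BV(Q)$, construct a maximal value function, and prove uniqueness of the density. Their theorems rely on four deviation bounds \cite[Assumptions~3--6]{GU}, which force the leading part of $H$ to be separable and independent of $(t,x)$. These bounds exclude \eqref{model} whenever $\tau>0$ or $a$ is not constant. Their existence theorem also requires either $m_0>0$ or a lower bound on the Lagrangian. They ask whether this last requirement can be dropped, and whether congestion and weak growth can be treated.

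We remove all four deviation bounds and answer both questions. To state the results, we first fix some conventions. Our Hamiltonians are non-increasing in $m$, and we set
\[
H(t,x,p,0):=\lim_{m\downarrow0}H(t,x,p,m)\in(-\infty,+\infty].
\]
The products $mH$ and $mD_pH$ are zero where $m=0$. We write $Q_s:=(s,T)\times\Tt^d$, and $u_t^{\ac}$ denotes the density of the absolutely continuous part of the measure $u_t$.

Let $\cB$ be the class of functions $u$ on $Q$ such that $u\in BV(Q_s)$ and $Du\in L^1(Q_s;\RR^d)$ for every $s>0$, $u(T,\cdot)\leq u_T$, and $u_t\geq-g$ for some non-negative $g\in L^1(Q)$. The last condition makes the singular part of $u_t$ non-negative. It also gives $u$ an initial trace $u(0,x)\in[-\infty,\infty)$; see Section~\ref{sec:bv}.

A \emph{flow} is a pair $(m,J)$, with $m\in L^1(Q;\RR_0^+)$ and $J\in L^1(Q_s;\RR^d)$ for every $s>0$, such that $m_t-\div J=0$ in $Q$ and $m(t)\to m_0$ weakly-$*$ as $t\downarrow0$. Here $m(t)$, $0<t\leq T$, is the weakly-$*$ continuous, measure-valued representative of $m$.

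\begin{definition}[MFG-Solution]\label{def:sol}
A pair $(m,u)\in L^1(Q;\RR_0^+)\times\cB$ is a \emph{generalized MFG-solution} if the following hold with $J:=mD_pH(t,x,Du,m)$.
\begin{enumerate}
\item We have
\begin{equation}\label{hj}
-u_t^{\ac}+H(t,x,Du,m)\leq0\qquad\text{a.e.\ in }Q,
\end{equation}
with equality a.e.\ in $\{m>0\}$.
\item The pair $(m,J)$ is a flow.
\item We have $J\cdot Du-mu_t^{\ac}\in L^1(Q)$, $m_0u(0,\cdot)\in L^1(\Tt^d)$ (with $0\cdot\infty=0$), and
\begin{equation}\label{energy}
\int_Q\bigl(J\cdot Du-mu_t^{\ac}\bigr)\,dxdt\leq\int_{\Tt^d}m_0u(0,x)\,dx-\int_{\Tt^d}u_T\,dm(T).
\end{equation}
\end{enumerate}
If, in addition, $u\in BV(Q)$, then $(m,u)$ is an \emph{MFG-solution}.
\end{definition}

\begin{remark}
Under our assumptions, Lemma~\ref{lem:bounds} shows that every generalized MFG-solution has $m\in L^\beta(Q)$, and that every MFG-solution has $J\in L^1(Q;\RR^d)$. In the latter case, $\int_QJ\cdot Du_T=\int m_0u_T-\int u_T\,dm(T)$. Hence, in the setting of \cite{GU}, our MFG-solutions are exactly those of \cite[Definition~1.1]{GU}. Infinite initial traces also occur in \cite{OPS}.
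\end{remark}

For Hamiltonians with power growth, we also use the variational inequality of \cite[Definition~1.3]{GU}, posed in the energy space. The exponents $\alpha$, $\beta$, and $r$ below are those of Section~\ref{sec:assume}.

\begin{definition}[VI-Solution]\label{def:vi}
A pair $(m,u)\in L^\beta(Q;\RR_0^+)\times BV(Q)$ with $Du\in L^\alpha(Q;\RR^d)$ is a \emph{VI-solution} if
\begin{equation}\label{vi}
\begin{aligned}
0\leq{}&\int_Q\bigl((m-\mu)H(t,x,Dv,\mu)-mv_t+\mu D_pH(t,x,Dv,\mu)\cdot(Dv-Du)\bigr)\,dxdt\\
&+\int_Q\mu\,du_t-\int_{\Tt^d}m_0\,(v-u)(0,x)\,dx+\int_{\Tt^d}\mu(T,x)\bigl(u_T(x)-u(T,x)\bigr)\,dx
\end{aligned}
\end{equation}
for all $(\mu,v)\in C(\bar Q;\RR_0^+)\times C^1(\bar Q)$ with $\mu(0,\cdot)=m_0$ and $v(T,\cdot)=u_T$.
\end{definition}

Our first three theorems strengthen \cite[Theorems~1.5, 1.6, and~1.8]{GU}. They involve three nested growth conditions. The power growth of \cite{GU} is the case $\omega\equiv1$ of congestion growth (Assumption~\ref{A:cong}), which in turn implies weak growth (Assumption~\ref{A:weak}).

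\begin{theorem}[Existence]\label{thm:exist}
Suppose that $H$ is monotone (Assumption~\ref{A:mon}) and has weak growth (Assumption~\ref{A:weak}). Then Problem~\ref{prob} has a generalized MFG-solution, with $m\in L^\beta(Q)$ and $Du\in L^r(Q_s;\RR^d)$ for every $s>0$.

If, in addition, the Lagrangian is bounded below or $m_0>0$ (Assumption~\ref{A:low}), then there is an MFG-solution, with $Du\in L^r(Q;\RR^d)$.
\end{theorem}

\begin{theorem}[Equivalence]\label{thm:equiv}
Suppose that $H$ is monotone (Assumption~\ref{A:mon}) and has power growth (Assumption~\ref{A:cong} with $\omega\equiv1$). Then $(m,u)$ is a VI-solution if and only if it is an MFG-solution.
\end{theorem}

Besides a deviation bound, \cite[Theorem~1.6]{GU} assumes a shift estimate for $m|Du|^\alpha$ and two one-sided $L^{\beta'}$ bounds involving $u_t$. Theorem~\ref{thm:equiv} needs none of these.

\begin{definition}\label{def:classes}
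Let $m\in L^\beta(Q;\RR_0^+)$. We denote by $\cU_g(m)$ the set of $u$ such that $(m,u)$ is a generalized MFG-solution, and by $\cS_g(m)$ the set of $u\in\cB$ that satisfy \eqref{hj} and $mH(t,x,Du,m)\in L^1(Q)$. We set $\cU(m):=\cU_g(m)\cap BV(Q)$ and $\cS(m):=\cS_g(m)\cap BV(Q)$.
\end{definition}

\begin{theorem}[Maximality and Uniqueness]\label{thm:unique}
Suppose that $H$ is monotone (Assumption~\ref{A:mon}) and has congestion growth (Assumption~\ref{A:cong}).
\begin{enumerate}[label=(\Roman*)]
\item If $\cU(m)\neq\emptyset$, there is a unique $u^*\in\cU(m)$ such that $v\leq u^*$ a.e.\ for all $v\in\cS(m)$. Moreover, $\cU(m)$ consists of those $v\in\cS(m)$ for which $v=u^*$ a.e.\ in $\{m>0\}$ and $v(0,\cdot)=u^*(0,\cdot)$ a.e.\ in $\{m_0>0\}$.
\item If $H$ is semi-strictly monotone, there is at most one $m$ with $\cU(m)\neq\emptyset$.
\item If $m\mapsto\omega(m)^\alpha/m$ is non-increasing, as it is under power growth, then (I) and (II) also hold with $\cU_g,\cS_g$ in place of $\cU,\cS$.
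\end{enumerate}
\end{theorem}

Combining Theorems~\ref{thm:exist} and~\ref{thm:unique} with Example~\ref{ex:cong} gives the following result.

\begin{corollary}[The Congestion Model]\label{cor}
Let $H$ be as in \eqref{model}, with $\alpha>1$ and $(\alpha,\tau,\kappa)\neq(2,2,0)$. Let $a$ and $f$ be measurable, with $f$ continuous and strictly increasing in $m$, and suppose that
\[
\tfrac1C\leq a\leq C,\qquad \tfrac1Cm^{\beta-1}-C\leq f(t,x,m)\leq Cm^{\beta-1}+V(t,x)
\]
for some $\beta>1$ and $V\in L^{\beta'}(Q)$. Then, for all $d$, $T$, $m_0$, and $u_T$, Problem~\ref{prob} has an MFG-solution. The density is unique, the value function is unique on $\{m>0\}$, and there is a maximal value function.
\end{corollary}

Our last theorem shows that Assumption~\ref{A:low} cannot be dropped from the second part of Theorem~\ref{thm:exist}, and that the exception in Corollary~\ref{cor} is necessary.

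\begin{theorem}[Sharpness]\label{thm:sharp}
Let $d\geq1$ and $T>0$.
\begin{enumerate}[label=(\Roman*)]
\item Let $\alpha,\beta>1$, let $u_T=0$, and let $m_0$ vanish on a ball. There is a non-negative $V_0\in\bigcap_{q<\infty}L^q(Q)$ such that, for $H=\frac1\alpha|p|^\alpha-m^{\beta-1}+V_0$, every generalized MFG-solution has $u(0,\cdot)=-\infty$ a.e.\ on a ball. In particular, there is no MFG-solution.
\item There are smooth $m_0$, $u_T$, and $V_0$ such that, for $H=\frac{|p|^2}{2m^2}-m+V_0$, there is no generalized MFG-solution.
\end{enumerate}
\end{theorem}

For existence, we view \eqref{mfg} as one degenerate elliptic equation in space-time, following Lions \cite{Lions,Mu1}. Its constitutive law is a maximal monotone graph, which we regularize by the Yosida approximation; see \cite{FMT} for elliptic equations with such graphs. We identify the limit pointwise, using a one-sided div-curl lemma on compact sets where $u$ agrees with a $C^1$ function. This step never compares $H$ at two different points of $Q$, which is why no deviation bound is needed. The truncation behind the lemma is that of Boccardo and Murat \cite{BM}; see \cite{ZP} for related results.

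Equivalence and uniqueness rest on an integration-by-parts inequality, of the kind used in \cite{CG,OPS,GU} and, for viscous congestion problems, in \cite[Section~5]{AP}. We prove it by mollifying in space and applying Fatou's lemma. For $\tau>1$, we use an even kernel and treat the two cross terms together, so that each helps to absorb the error produced by the other. The lattice argument for $u^*$ is taken from \cite{GU}.

Some questions are left open. We prove uniqueness only under congestion growth, and equivalence only under power growth. For \eqref{model} with $\tau>1$, we do not know whether uniqueness extends to generalized solutions outside $BV(Q)$.

Section~\ref{sec:prelim} contains the assumptions and the tools. Sections~\ref{sec:exist}--\ref{sec:sharp} prove the four theorems in order.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Points of $Q$ are denoted by $y=(t,x)$ or $z$, and we often write $H(p,m)$ for $H(y,p,m)$. We set $\RR_0^+:=[0,\infty)$, $\nabla:=(\partial_t,D)$, $\nabla^{\ac}u:=(u_t^{\ac},Du)$, and $u(s):=u(s,\cdot)$. A prime on an exponent denotes its conjugate, and Lebesgue measure is omitted from integrals. We fix a sequence $\zeta_n$ of smooth, even, non-negative mollifiers on $\Tt^d$; convolution with $\zeta_n$ acts on $x$ only. The constant $C$ may change from line to line.

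\subsection{Assumptions}\label{sec:assume}
Pointwise conditions are required for a.e.\ $y\in Q$, all momenta, and all positive densities.

\begin{assumption}[Monotonicity]\label{A:mon}
We have
\begin{multline}\label{mon}
-\bigl(H(p_1,m_1)-H(p_2,m_2)\bigr)(m_1-m_2)\\
+\bigl(m_1D_pH(p_1,m_1)-m_2D_pH(p_2,m_2)\bigr)\cdot(p_1-p_2)\geq0.
\end{multline}
\end{assumption}

We call $H$ \emph{semi-strictly monotone} if \eqref{mon} is strict whenever $m_1\neq m_2$. The cases $p_1=p_2$ and $m_1=m_2$ of \eqref{mon} show that $H$ is non-increasing in $m$ and convex in $p$. Thus $H(\cdot,0)$ is convex and lower semicontinuous.

\begin{assumption}[Weak Growth]\label{A:weak}
There are $1<r\leq\beta$, $C>0$, and $V\in L^{\beta'}(Q)$ with $V\geq1$ such that
\begin{align}
H(0,m)&\leq-\tfrac1Cm^{\beta-1}+CV,\label{W1}\\
H(p,m)&\geq-C(m^{\beta-1}+V),\label{W2}\\
H(p,m)+m\bigl(D_pH(p,m)\cdot p-H(p,m)\bigr)&\geq\tfrac1C|p|^r-C(m^\beta+V^{\beta'}),\label{W3}
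\end{align}
and $D_pH(\cdot,p,1)\in L^{r'}(Q;\RR^d)$ for each $p$. Moreover, the vacuum carries no flux:
\begin{equation}\label{W4}
m_nD_pH(p_n,m_n)\to0\quad\text{whenever $m_n\to0$ and $p_n$, $H(p_n,m_n)$ are bounded.}
\end{equation}
\end{assumption}

Condition \eqref{W4} is automatic if $D_pH$ is continuous up to $m=0$, as it is in \cite{GU}.

\begin{assumption}[Congestion Growth]\label{A:cong}
There are $\alpha,\beta>1$, $C>0$, $V\in L^{\beta'}(Q)$ with $V\geq1$, and $\omega\colon(0,\infty)\to(0,\infty)$ with the following properties. The functions $\omega(m)$ and $m/\omega(m)$ are non-decreasing, and $m/\omega(m)\to0$ as $m\downarrow0$. With
\[
k=k(y,p,m):=\bigl(|p|/\omega(m)\bigr)^\alpha+m^{\beta-1}+V(y),
\]
we have \eqref{W1} and
\begin{equation}\label{G}
\omega(m)|D_pH(p,m)|\leq Ck^{1/\alpha'},\qquad H(p,m)\geq\tfrac1Ck-C(m^{\beta-1}+V).
\end{equation}
\end{assumption}

For $\omega\equiv1$, this is \cite[Assumption~2]{GU}. The next assumption combines \cite[Assumptions~7A and~7B]{GU}.

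\begin{assumption}[Lagrangian Lower Bound or Positive Initial Density]\label{A:low}
Either $H(\cdot,0,0)$ is essentially bounded above, or $m_0>0$ on $\Tt^d$.
\end{assumption}

\begin{lemma}\label{lem:cong}
Assumptions~\ref{A:mon} and~\ref{A:cong} imply
\begin{equation}\label{G2}
|H|\leq Ck,\qquad D_pH\cdot p-H\geq\tfrac1Ck-C(m^{\beta-1}+V).
\end{equation}
They also imply Assumption~\ref{A:weak}, with $r'=\alpha'\beta'$.
\end{lemma}

\begin{proof}
We have $|H(0,m)|\leq C(m^{\beta-1}+V)$, so integrating $D_pH$ from $0$ to $p$ gives $|H|\leq Ck$. By convexity, for $0<\lambda<1$,
\[
(1-\lambda)(D_pH\cdot p-H)\geq\lambda H(p,m)-H(\lambda p,m)\geq\Bigl(\frac\lambda C-C\lambda^\alpha\Bigr)\frac{|p|^\alpha}{\omega(m)^\alpha}-C(m^{\beta-1}+V).
\]
Choosing $\lambda$ small proves \eqref{G2}. Hence the left-hand side of \eqref{W3} is at least $\frac1C(1+m)k-C(m^\beta+V^{\beta'})$. Since $\omega(m)\leq C(1+m)$ and $(1+m)^\beta\leq C(1+m)k$,
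\[
|p|\leq C\bigl((1+m)k\bigr)^{1/\alpha}(1+m)^{1/\alpha'}\leq C\bigl((1+m)k\bigr)^{\frac1\alpha+\frac1{\alpha'\beta}}.
\]
The last exponent is $1/r$, so \eqref{W3} holds. The remaining conditions follow directly from \eqref{G}. For \eqref{W4}, note that $k$ stays bounded along the sequence.
\end{proof}

\subsection{Examples of Admissible Hamiltonians}

\begin{example}[Congestion]\label{ex:cong}
Let $H$ be as in Corollary~\ref{cor}, and let $h=|p|^\alpha(\kappa+m)^{-\tau}$. For $p\neq0$, the symmetrized Jacobian of $(m,p)\mapsto(-h,mD_ph)$ is non-negative in the momentum directions orthogonal to $p$. Its remaining $2\times2$ block has non-negative diagonal entries, and its determinant has the sign of $\tau\bigl(4(\alpha-1)(\kappa+m)-\alpha\tau m\bigr)\geq0$. This is Lions' computation, and it shows that $H$ is semi-strictly monotone.

Next, $\tau/\alpha\leq4(\alpha-1)/\alpha^2\leq1$, and $\tau=\alpha$ only if both equal $2$. Thus Assumption~\ref{A:cong} holds with $\omega(m)=(\kappa+m)^{\tau/\alpha}$. Assumption~\ref{A:low} holds because $f\geq-C$. The condition in Theorem~\ref{thm:unique}(III) holds for $\tau\leq1$.
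\end{example}

\begin{example}[Weak Growth]
By convexity, $D_pH\cdot p-H\geq-H(0,m)$. Hence \eqref{W1} and $H\geq\frac1C|p|^\alpha-C(m^{\beta-1}+V)$ imply \eqref{W2} and \eqref{W3}, with $r=\min(\alpha,\beta)$. Assumption~\ref{A:weak} therefore covers the weak-growth Hamiltonians of \cite{FGU} that satisfy \eqref{W4}. One example is $|p|^\alpha+b(t,x)e^{|p|^2}-m^{\beta-1}$ with $0\leq b\in L^\infty(Q)$.
\end{example}

\subsection{The Monotone Graph}
In this subsection, Assumptions~\ref{A:mon} and~\ref{A:weak} are in force. We write pairs of vectors in $\RR^{d+1}$ as $\xi=(q,p)$ and $X=(-m,J)$, and define
\begin{align*}
G^+(y)&:=\{(\xi,X): m>0,\ q=H(p,m),\ J=mD_pH(p,m)\},\\
G(y)&:=G^+(y)\cup\{(\xi,0): q\geq H(p,0)\}.
\end{align*}
The first condition in Definition~\ref{def:sol}, together with the formula for $J$, says that $(\nabla^{\ac}u,(-m,J))\in G(y)$ a.e. Moreover, \eqref{mon} says that
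\begin{equation}\label{related}
(X-X')\cdot(\xi-\xi')\geq0
\end{equation}
for any two points $(\xi,X)$ and $(\xi',X')$ of $G^+(y)$.

\begin{lemma}\label{lem:graph}
The following hold for a.e.\ $y\in Q$.
\begin{enumerate}[label=(\alph*)]
\item Any two points of $G(y)$ satisfy \eqref{related}.
\item For $\eps>0$ and $\eta\in\RR^{d+1}$, there is a unique $(\xi,X)\in G(y)$ with $\xi+\eps X=\eta$. The map $A_\eps(y,\eta):=X$ is measurable in $y$, and it is monotone and $\eps^{-1}$-Lipschitz in $\eta$.
\item If $m\geq0$ and $(\xi,X)$ satisfies \eqref{related} for all $(\xi',X')\in G^+(y)$, then $(\xi,X)\in G(y)$.
\item If $H$ is semi-strictly monotone and two points of $G(y)$ give equality in \eqref{related}, then their densities agree.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\xi,X)$ be as in the hypothesis of (c), and let $\xi'=(q',p')$ with $q'\geq H(p',0)$. By \eqref{W4}, the points of $G^+(y)$ with momentum $p'$ and density $\mu$ converge to $((H(p',0),p'),0)$ as $\mu\downarrow0$. Therefore
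\[
X\cdot(\xi-\xi')\geq m\bigl(q'-H(p',0)\bigr)\geq0,
\]
and \eqref{related} holds for all $(\xi',X')\in G(y)$. This proves (a). It also reduces (c) to (b): choosing $(\xi',X')\in G(y)$ with $\xi'+X'=\xi+X$ gives $-|X-X'|^2\geq0$.

For (b), write $\eta=(a,b)$. For $m>0$, let $p(m)$ be the minimizer of $\frac12|p-b|^2+\eps mH(p,m)$. Set $q(m):=H(p(m),m)$ and $J(m):=mD_pH(p(m),m)$, so that $p(m)+\eps J(m)=b$. By strong convexity, these functions are continuous in $m$ and measurable in $y$. By \eqref{mon},
\begin{equation}\label{prox}
|p(m_1)-p(m_2)|^2\leq-\eps(m_1-m_2)\bigl(q(m_1)-q(m_2)\bigr).
\end{equation}
Thus $q$ is non-increasing, and $q(m)-\eps m$ decreases strictly to $-\infty$. If it takes the value $a$, we obtain the required point in $G^+(y)$.

Otherwise $q(m)<a+\eps m$ for all $m$. Then $q(m)$ is bounded as $m\downarrow0$, and so is $p(m)$, by \eqref{prox}. Now \eqref{W4} gives $J(m)\to0$ and $p(m)\to b$. For each $\mu>0$, it follows that $H(b,\mu)=\lim_{m\downarrow0}H(p(m),\mu)\leq a$. Hence $(\eta,0)\in G(y)$.

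In both cases, the density is the supremum of $0$ and the rational $m>0$ with $q(m)-\eps m>a$. This gives measurability. Uniqueness and the remaining properties follow from $(X-X')\cdot(\eta-\eta')\geq\eps|X-X'|^2$, a consequence of (a).

In (d), expanding the product shows that the midpoint of the two points satisfies the hypothesis of (c), so it lies in $G(y)$. Suppose the densities differ. Then the midpoint and the point with the larger density lie in $G^+(y)$, have different densities, and give equality in \eqref{related}. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:bounds}
Let $W:=V^{\beta'}$. For every $\delta>0$, there is $W_\delta\in L^1(Q)$ such that, for a.e.\ $y$ and all $(\xi,X)\in G(y)$, with $E:=X\cdot\xi=J\cdot p-mq$,
\begin{gather}
E\geq\tfrac1Cm^\beta-CW,\qquad q\geq-C(m^{\beta-1}+V),\label{B1}\\
|p|^r\leq C(|E|+|q|+W),\label{B2}\\
|J|\leq\delta(|E|+|q|)+W_\delta.\label{B3}
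\end{gather}
\end{lemma}

\begin{proof}
For $m>0$, convexity gives $E\geq-mH(0,m)$, so \eqref{B1} and \eqref{B2} follow from \eqref{W1}--\eqref{W3}. For $m=0$, let the density tend to zero in \eqref{W2} and \eqref{W3}, and use \eqref{W4}.

For \eqref{B3}, fix $R>0$ and a coordinate vector $e_i$. Let $(\xi',X')\in G^+(y)$ have density $1$ and momentum $p'=\pm Re_i$. Then $J'\in L^{r'}(Q)\subset L^{\beta'}(Q)$. Also $q'\in L^{\beta'}(Q)$, because $-CV\leq q'\leq H(0,1)+J'\cdot p'$. By \eqref{related} and Young's inequality,
\[
J\cdot p'\leq E+q+mq'-J'\cdot p+X'\cdot\xi'\leq E+q+m^\beta+|p|^r+\bigl(|q'|^{\beta'}+|J'|^{r'}+X'\cdot\xi'\bigr).
\]
The last bracket is a fixed integrable function. The other terms are at most $C(|E|+|q|+W)$, with $C$ independent of $R$. Dividing by $R$ and taking $R$ large proves \eqref{B3}.
\end{proof}

\subsection{Functions of Bounded Variation}\label{sec:bv}
Let $u\in\cB$ with $u_t\geq-g$. For a.e.\ $x$, the function $t\mapsto u(t,x)-\int_t^Tg$ is essentially non-decreasing. We use its right-continuous representative, and define $u(0,x)$ and $u(T,x)$ as one-sided limits. These agree with the $BV$ traces whenever the latter exist. For $0\leq s<t\leq T$, we have
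\begin{equation}\label{onesided}
u(s,x)\leq u(t,x)+\int_s^tg(t',x)\,dt',\qquad
|u_t|(Q_s)\leq\int_{\Tt^d}\bigl(u_T-u(s)\bigr)+2\|g\|_{L^1(Q)}.
\end{equation}
The first inequality is preserved under maxima, so $\cB$ is closed under maxima.

We use two standard facts about $BV$ functions. First, $\nabla^{\ac}u=\nabla^{\ac}v$ a.e.\ in $\{u=v\}$ \cite[Proposition~3.73 and Theorem~3.83]{AFP}. Second, there are $C^1$ functions $\psi$ such that $u=\psi$ and $\nabla^{\ac}u=\nabla\psi$ outside a set of arbitrarily small measure \cite[Section~6.6]{EG}. The second fact is used together with the next lemma.

\begin{lemma}[A One-Sided Div-Curl Lemma]\label{lem:divcurl}
Let $u_n\in H^1(Q_s)$ and $Z_n\in L^2(Q_s;\RR^{d+1})$. Suppose that $\nabla\cdot Z_n=0$, that $Z_n\rightharpoonup Z$ in $L^1(Q_s)$, and that $(Z_n\cdot\nabla u_n)^-$ is equi-integrable. Let $F\subset Q_s$ be compact, and suppose that $u_n\to\psi$ uniformly on $F$, where $\psi\in C^1(\bar Q)$. Then
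\[
\limsup_{n\to\infty}\int_FZ_n\cdot\nabla u_n\leq\int_FZ\cdot\nabla\psi.
\]
\end{lemma}

\begin{proof}
The functions $f_n:=Z_n\cdot\nabla(u_n-\psi)$ have equi-integrable negative parts. Let $\chi\in C_c^1(Q_s;[0,1])$ equal $1$ on $F$, and let $T_\delta$ be the truncation at the levels $\pm\delta$. Testing $\nabla\cdot Z_n=0$ with $\chi T_\delta(u_n-\psi)$ gives
\[
\int_{\{|u_n-\psi|<\delta\}}\chi f_n\leq\delta\|\nabla\chi\|_{L^\infty}\|Z_n\|_{L^1}.
\]
For large $n$, the domain of integration contains $F$. Therefore
\[
\limsup_{n\to\infty}\int_Ff_n\leq C\delta\|\nabla\chi\|_{L^\infty}+\sup_n\int_{\{\chi>0\}\setminus F}f_n^-.
\]
We let $\delta\to0$ and then shrink the support of $\chi$ to $F$. Since $\int_FZ_n\cdot\nabla\psi\to\int_FZ\cdot\nabla\psi$, the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:exist}}\label{sec:exist}

Throughout this section, Assumptions~\ref{A:mon} and~\ref{A:weak} hold and $0<\eps\leq1$. We solve a uniformly elliptic problem, estimate its solutions with a weight that vanishes only on the initial vacuum, and pass to the limit.

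\subsection{The Regularized Problem}
Let $H^1_T:=\{\varphi\in H^1(Q):\varphi(T)=0\}$, with norm $\|\nabla\varphi\|_{L^2}$.

\begin{proposition}
There is $u_\eps\in u_T+H^1_T$ such that $X_\eps:=A_\eps(y,\nabla u_\eps)$ and $Z_\eps:=X_\eps+\eps\nabla u_\eps$ belong to $L^2(Q;\RR^{d+1})$ and
\begin{equation}\label{reg}
\int_QZ_\eps\cdot\nabla\varphi=\int_{\Tt^d}m_0\varphi(0)\qquad\text{for all }\varphi\in H^1_T.
\end{equation}
\end{proposition}

\begin{proof}
If $X=A_\eps(y,0)$, then $(-\eps X,X)\in G(y)$, and \eqref{B1} gives $\eps|X|^2\leq CW$. Thus $A_\eps(\cdot,0)\in L^2$. By Lemma~\ref{lem:graph}(b), the left-hand side of \eqref{reg} defines a Lipschitz, strongly monotone operator from $u_T+H^1_T$ to the dual of $H^1_T$. Such an operator is onto.
\end{proof}

Write $X_\eps=(-m_\eps,J_\eps)$, $\xi_\eps=(q_\eps,p_\eps):=\nabla u_\eps-\eps X_\eps$, and $E_\eps:=X_\eps\cdot\xi_\eps$. Then $(\xi_\eps,X_\eps)\in G(y)$ a.e., and
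\begin{equation}\label{split}
Z_\eps\cdot\nabla u_\eps=E_\eps+R_\eps,\qquad R_\eps:=\eps|X_\eps|^2+\eps|\nabla u_\eps|^2.
\end{equation}

\subsection{Uniform Estimates}
Let $\gamma$ be the standard Gaussian density on $\RR^d$, and define
\[
Y(t,x)=(\rho,w)(t,x):=\int_{\RR^d}(1,v)\,m_0(x-tv)\gamma(v)\,dv.
\]
The field $Y$ is continuous on $\bar Q$, $\rho(0)=m_0$, and $\rho>0$ for $t>0$. H\"older's inequality gives $|w|\leq C\rho^{1/r}$. Differentiating $\iint m_0(x)\varphi(t,x+tv)\gamma(v)\,dvdx$ in $t$, we find
\begin{equation}\label{weight}
\int_QY\cdot\nabla\varphi=\int_{\Tt^d}\rho(T)\varphi(T)-\int_{\Tt^d}m_0\varphi(0)
\end{equation}
for smooth $\varphi$, and hence for all $\varphi\in H^1(Q)$.

Fix $\theta\in C^1([0,T])$ with $\theta=0$ on $[0,T/2]$ and $\theta(T)=1$, so that $|\theta|\leq C\rho$. Taking $\varphi=u_\eps-\theta u_T$ in \eqref{reg} gives
\begin{equation}\label{en-eps}
\int_Q(E_\eps+R_\eps)=\int_{\Tt^d}m_0u_\eps(0)+\int_QZ_\eps\cdot\nabla(\theta u_T).
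\end{equation}

\begin{proposition}\label{prop:est}
There is $C$, independent of $\eps$, such that
\[
\int_Q\bigl(|E_\eps|+R_\eps+m_\eps^\beta+\rho|q_\eps|+\rho|p_\eps|^r\bigr)\leq C.
\]
\end{proposition}

\begin{proof}
Let $N:=1+\int_Q(|E_\eps|+R_\eps+\rho|q_\eps|)$, which is finite. By Lemma~\ref{lem:bounds},
\[
\int_Q\bigl(m_\eps^\beta+\rho|p_\eps|^r\bigr)\leq CN,\qquad\int_Q\rho|J_\eps|\leq C\delta N+C_\delta.
\]
We add \eqref{en-eps} to \eqref{weight} with $\varphi=u_\eps$. The initial terms cancel, and we obtain
\[
\int_Q(E_\eps+R_\eps+\rho q_\eps)=\int_{\Tt^d}\rho(T)u_T+\int_Q\bigl(Z_\eps\cdot\nabla(\theta u_T)-w\cdot p_\eps-\eps Y\cdot X_\eps\bigr).
\]
By \eqref{B1}, the left-hand side is at least $N-CN^{1/\beta'}$. The right-hand side is at most
\[
C+C\int_Q\bigl(m_\eps+\rho|J_\eps|+\rho^{1/r}|p_\eps|+R_\eps^{1/2}\bigr)\leq C\bigl(N^{1/\beta}+N^{1/r}+N^{1/2}\bigr)+C\delta N+C_\delta.
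\]
Choosing $\delta$ small gives $N\leq C$.
\end{proof}

The next bound adapts \cite[Proposition~3.5]{GU}.

\begin{proposition}\label{prop:lower}
If $H(\cdot,0,0)\leq c$ a.e., with $c\geq0$, then $u_\eps\geq\ell:=-\|u_T\|_{L^\infty}-c(T-t)$.
\end{proposition}

\begin{proof}
We have $(\nabla\ell,0)\in G(y)$, so $A_\eps(y,\nabla\ell)=0$. Let $\varphi:=(\ell-u_\eps)^+\in H^1_T$. By \eqref{reg} and the monotonicity of $A_\eps$,
\[
0\leq\int_{\Tt^d}(m_0+\eps c)\varphi(0)=\int_Q(Z_\eps-\eps\nabla\ell)\cdot\nabla\varphi\leq-\eps\int_Q|\nabla\varphi|^2.
\]
Hence $\varphi=0$.
\end{proof}

\subsection{Passing to the Limit}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
We extract a limit and verify the conditions of Definition~\ref{def:sol}.

\step{Step 1: Compactness.}
By Proposition~\ref{prop:est}, $\eps X_\eps$ and $\eps\nabla u_\eps$ tend to zero in $L^2(Q)$, and $u_\eps$ is bounded in $W^{1,1}(Q_s)$ for each $s>0$. By \eqref{B3}, $J_\eps$ is equi-integrable on each compact subset of $\{\rho>0\}\subset\bar Q$. By \eqref{B1}, $(u_\eps)_t\geq-g_\eps$, where $g_\eps:=C(m_\eps^{\beta-1}+V)+\eps m_\eps$ is equi-integrable on $Q$. Thus, along a sequence $\eps\to0$ and for all $s>0$,
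\begin{gather*}
u_\eps\to u\ \text{ in }L^1(Q_s)\text{ and a.e.},\qquad u_\eps(t)\to u(t)\ \text{ in }L^1(\Tt^d)\text{ for a.e.\ }t,\\
p_\eps\rightharpoonup Du\ \text{ in }L^r(Q_s),\qquad m_\eps\rightharpoonup m\ \text{ in }L^\beta(Q),\qquad g_\eps\rightharpoonup g\ \text{ in }L^1(Q),
\end{gather*}
and $J_\eps\rightharpoonup J$ in $L^1$ on compact subsets of $\{\rho>0\}$. The inequalities $(u_\eps)_t\geq-g_\eps$ and $u_\eps(t)\leq u_T+\int_t^Tg_\eps$ pass to the limit, so $u\in\cB$. We set $\xi:=\nabla^{\ac}u$, $X:=(-m,J)$, and $E:=X\cdot\xi$.

\step{Step 2: The pair $(m,J)$ is a flow.}
Let $\varphi\in C^1(\bar Q)$, with $\varphi(T)=0$ and with $D\varphi$ supported in a compact subset of $\{\rho>0\}$. Passing to the limit in \eqref{reg} gives $\int_QX\cdot\nabla\varphi=\int m_0\varphi(0)$. Hence $m_t-\div J=0$ in $Q$, the mass of $m(t)$ equals that of $m_0$, and $\int\chi\,dm(t)\to\int\chi m_0$ as $t\downarrow0$ for all $\chi\in C_c^1(\{m_0>0\})$. Any weak-$*$ limit point of $m(t)$ as $t\downarrow0$ is therefore non-negative, agrees with $m_0$ on $\{m_0>0\}$, and has the same mass as $m_0$. So it equals $m_0$.

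\step{Step 3: Identification of the limit.}
Call a compact set $F\subset Q$ \emph{good} if $u_\eps\to u$ uniformly on $F$ and there is $\psi\in C^1(\bar Q)$ with $u=\psi$ and $\xi=\nabla\psi$ on $F$. Compact subsets of good sets are good. By Egorov's theorem and Section~\ref{sec:bv}, there are good sets with $|Q\setminus F|$ arbitrarily small.

We apply Lemma~\ref{lem:divcurl} to $Z_\eps$, using \eqref{split} and $E_\eps\geq-CW$. We also apply it to the constant field $(1,0)$, using $(u_\eps)_t\geq-g_\eps$. For every good $F$, this gives
\begin{equation}\label{upper}
\limsup_{\eps\to0}\int_FE_\eps\leq\int_FE,\qquad\limsup_{\eps\to0}\int_Fq_\eps\leq\int_Fu_t^{\ac}.
\end{equation}
If $\mu\geq0$ is continuous on $F$, each set $F\cap\{\mu\geq\lambda\}$ is good. We integrate the second inequality for these sets over $0<\lambda<\max\mu$. Since $q_\eps$ is bounded in $L^1(F)$, Fatou's lemma yields $\limsup\int_F\mu q_\eps\leq\int_F\mu u_t^{\ac}$.

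Now let $(\xi',X')$ be continuous on $F$, with values in $G(y)$ for a.e.\ $y\in F$. By \eqref{related},
\[
E_\eps\geq X_\eps\cdot\xi'-m'q_\eps+J'\cdot p_\eps-X'\cdot\xi'.
\]
Using the preceding bound with $\mu=m'$, and weak convergence for the other terms, we obtain
\begin{equation}\label{lower}
\liminf_{\eps\to0}\int_FE_\eps\geq\int_FE-\int_F(X-X')\cdot(\xi-\xi').
\end{equation}
Comparing with \eqref{upper} gives $\int_F(X-X')\cdot(\xi-\xi')\geq0$. The same holds on every compact subset of $F$, so \eqref{related} holds a.e.\ in $F$.

By Lusin's theorem, we may apply this to the point of $G^+(y)$ with a fixed rational momentum and a fixed positive rational density. These points are dense in $G^+(y)$. Hence Lemma~\ref{lem:graph}(c) gives $(\xi,X)\in G(y)$ a.e. Together with Step~2, this proves the first two conditions of Definition~\ref{def:sol}.

\step{Step 4: The energy inequality.}
By Lusin's theorem, we can now take $(\xi',X')=(\xi,X)$ in \eqref{lower}, on good sets that exhaust $Q$ in measure. Since $E_\eps,E\geq-CW$, we obtain $E\in L^1(Q)$ and $\int_QE\leq\liminf\int_QE_\eps$.

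Next, $u_\eps(0)\leq u_\eps(t)+\int_0^tg_\eps$, so for a.e.\ $t$,
\[
\limsup_{\eps\to0}\int_{\Tt^d}m_0u_\eps(0)\leq\int_{\Tt^d}m_0\Bigl(u(t)+\int_0^tg\Bigr).
\]
As $t\downarrow0$, the right-hand side decreases to $\int m_0u(0)\in[-\infty,\infty)$. By Step~2, $\int_QZ_\eps\cdot\nabla(\theta u_T)\to-\int u_T\,dm(T)$. Thus \eqref{en-eps} implies \eqref{energy}, which also shows that $m_0u(0)$ is integrable. So $(m,u)$ is a generalized MFG-solution.

\step{Step 5: The $BV$ bound.}
Under Assumption~\ref{A:low}, we have $u(0)\in L^1(\Tt^d)$. This follows from Proposition~\ref{prop:lower} in the first case, and from $\min m_0>0$ in the second. By \eqref{onesided}, $u\in L^1(Q)$ and $u_t$ is a finite measure on $Q$. Then \eqref{B2} gives $Du\in L^r(Q;\RR^d)$, and $u\in BV(Q)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:equiv}}\label{sec:equiv}

We first prove an integration-by-parts inequality that does not involve $H$. We then use oscillating test functions to show that it applies to every VI-solution, and conclude by Minty's method.

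\subsection{A Duality Inequality}

\begin{lemma}\label{lem:dual}
Let $(M,I)$ be a flow with $M\in L^\beta(Q)$ and $I\in L^1(Q;\RR^d)$. Let $U\in\cB$ and $g\in L^{\beta'}(Q;\RR_0^+)$ be such that $K:=U_t^{\ac}+g\geq0$. Suppose that there are $e\in L^1(Q;\RR_0^+)$ and $\vartheta\in\{0,1\}$ such that
\begin{equation}\label{twopoint}
|I(y)|\,|DU(z)|\leq\tfrac14M(y)K(z)+\tfrac\vartheta4M(z)K(y)+e(y)+e(z)
\end{equation}
for all $y,z$ outside a null subset of $Q$. If $\vartheta=1$, suppose also that $U\in BV(Q)$. Then
\begin{equation}\label{dual}
\int_{\Tt^d}m_0U(0)-\int_{\Tt^d}u_T\,dM(T)\leq\int_Q\bigl(I\cdot DU-MU_t^{\ac}\bigr),
\end{equation}
where both sides are well-defined in $[-\infty,\infty)$. If $U\in BV(Q)$, we also have $MK\in L^1(Q)$ and $\sup_n\int_Q(\zeta_n*M)K<\infty$.
\end{lemma}

\begin{proof}
Both sides are well-defined by \eqref{onesided} and the case $y=z$ of \eqref{twopoint}. Let a subscript $n$ denote convolution with $\zeta_n$. Averaging \eqref{twopoint} over the points $y$ with the same time as $z$ gives
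\begin{equation}\label{averaged}
|I_n||DU|\leq\tfrac14M_nK+\tfrac\vartheta4MK_n+e_n+e\qquad\text{a.e.\ in }Q.
\end{equation}
The function $M_n$ is non-negative, belongs to $W^{1,1}(0,T;C^1(\Tt^d))$, and solves $(M_n)_t=\div I_n$. Since $\zeta_n$ is even, $\int_{Q_s}MK_n=\int_{Q_s}M_nK<\infty$. Moreover, $U\in L^\infty(s,T;L^1(\Tt^d))$. We may therefore integrate by parts on $Q_s$. Dropping the singular part of $U_t$ and using $U(T)\leq u_T$, we get
\begin{equation}\label{green}
\int_{\Tt^d}\bigl(M_n(s)U(s)-M_n(T)u_T\bigr)\leq\int_{Q_s}\bigl(I_n\cdot DU-M_nK+M_ng\bigr).
\end{equation}

\step{Case 1: $U\in BV(Q)$.}
We may take $s=0$ in \eqref{green}. Its left-hand side then converges to that of \eqref{dual}, and $\int_QM_ng\to\int_QMg$. The remaining terms add up to $\int_Q\Psi_n$, where, by \eqref{averaged},
\[
\Psi_n:=I_n\cdot DU-\tfrac12(M_nK+MK_n)\leq e_n+e-\tfrac14(M_nK+MK_n).
\]
It follows that $\int_QM_nK$ is bounded, and Fatou's lemma gives $MK\in L^1(Q)$. Along a subsequence, $\Psi_n\to I\cdot DU-MK$ and $e_n\to e$ a.e. Since also $e_n\to e$ in $L^1(Q)$, Fatou's lemma applied to $e_n+e-\Psi_n\geq0$ proves \eqref{dual}.

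\step{Case 2: $\vartheta=0$.}
For $j\geq\|u_T\|_{L^\infty}$, let $U^j:=\max(U,-j)\in\cB$. Then $\nabla^{\ac}U^j=\mathbf 1_{\{U>-j\}}\nabla^{\ac}U$. The argument for \eqref{green} gives
\[
\int_{\Tt^d}\bigl(M_n(s)U^j(s)-M_n(T)u_T\bigr)\leq\int_{Q_s\cap\{U>-j\}}\bigl(I_n\cdot DU-M_nK+M_ng\bigr).
\]
By \eqref{onesided}, $U^j(s)\to U^j(0)\geq U(0)$ in $L^1(\Tt^d)$ as $s\downarrow0$. By \eqref{averaged}, the last integrand is at most $e_n+e+M_ng$, which converges in $L^1(Q)$. We let $s\to0$, $n\to\infty$, and $j\to\infty$, in this order. Applying Fatou's lemma each time proves \eqref{dual}.
\end{proof}

\subsection{Enlarging the Test Functions}
For the rest of this section, the hypotheses of Theorem~\ref{thm:equiv} hold. Then $H(p,\mu)$ and $\mu D_pH(p,\mu)$ are finite and continuous in each of $p\in\RR^d$ and $\mu\geq0$. Since $H$ is non-increasing in $\mu$, we also have $H(p,\mu)\leq C(|p|^\alpha+V)$.

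Let $(m,u)$ be a VI-solution, and set
\[
\Phi(P,\mu):=(m-\mu)H(P,\mu)+\mu u_t^{\ac}+\mu D_pH(P,\mu)\cdot(P-Du).
\]
We use \cite[Lemma~4.1]{GU}, which needs only the continuity and growth just noted. It states that the singular part of $u_t$ is non-negative, that $u(T)\leq u_T$, and that
\begin{equation}\label{vi2}
\int_{\Tt^d}m_0\bigl(v(0)-u(0)\bigr)\leq\int_Q\bigl(\Phi(Dv,\mu)-mv_t\bigr)
\end{equation}
for all $\mu\in L^\infty(Q;\RR_0^+)$ and $v\in C^1(\bar Q)$ with $v(T)=u_T$. (By bounded approximation, \eqref{vi} extends to bounded Borel $\mu\geq0$. The values of $\mu$ at $t=T$ and on a null set carrying the singular part of $u_t$ can then be chosen freely.)

Let $\cP$ be the closure of $\{D\varphi:\varphi\in C^1(\bar Q),\ \varphi(T)=0\}$ in $L^\alpha(Q,(1+m)\,dxdt;\RR^d)$. Cutting off near $t=T$ and mollifying shows that $Dv\in\cP$ whenever $v$ and $Dv$ are bounded. In particular, $Du_T\in\cP$.

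\begin{lemma}\label{lem:velocity}
There is $b\in L^{\alpha'}(Q,m\,dxdt;\RR^d)$ such that $(m,mb)$ is a flow. With $B:=\int m_0u(0)-\int u_T\,dm(T)$, we have
\begin{equation}\label{vi3}
0\leq B+\int_Q\bigl(\Phi(P,\mu)-mb\cdot P\bigr)\qquad\text{for all }P\in\cP,\ \mu\in L^\infty(Q;\RR_0^+).
\end{equation}
\end{lemma}

\begin{proof}
Take $\mu=0$ and $v=u_T+\varphi$ in \eqref{vi2}, where $\varphi(T)=0$. This gives
\[
\Lambda(\varphi):=\int_Qm\varphi_t+\int_{\Tt^d}m_0\varphi(0)\leq C+C\int_Qm|D\varphi|^\alpha.
\]
Since $\Lambda$ is linear, scaling gives $|\Lambda(\varphi)|\leq C\|D\varphi\|_{L^\alpha(m\,dxdt)}$. By the Hahn--Banach and Riesz theorems, $\Lambda(\varphi)=\int_Qmb\cdot D\varphi$ for some $b\in L^{\alpha'}(m\,dxdt)$. Thus $(m,mb)$ is a flow, and \eqref{vi2} becomes \eqref{vi3} with $P=Dv$. The growth bounds make the integral in \eqref{vi3} continuous on $\cP$, so \eqref{vi3} holds for all $P\in\cP$.
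\end{proof}

\begin{lemma}\label{lem:coercive}
There are $c>0$ and $g\in L^{\beta'}(Q;\RR_0^+)$ such that $u_t^{\ac}+g\geq c|Du|^\alpha$ a.e.
\end{lemma}

\begin{proof}
We first show that, for all bounded measurable $P$ and $\mu\geq0$,
\begin{equation}\label{osc}
0\leq2B+\int_Q\bigl(\Phi(P,\mu)+\Phi(-P,0)\bigr).
\end{equation}
By dominated convergence, we may assume that $Q$ is divided into finitely many boxes $(t_1,t_2)\times\Omega$, on each of which $P$ is a non-zero constant. On each box, let
\[
v_n:=\min\bigl\{\tfrac1n\dist(nP\cdot x,2\mathbb Z),\ \dist(x,\partial\Omega)\bigr\}.
\]
The functions $v_n$ are uniformly Lipschitz in $x$, so $Dv_n\in\cP$. Outside a set whose measure tends to zero, $Dv_n=\pm P$. The indicator $\chi_n$ of $\{Dv_n=P\}$ converges weakly-$*$ to $\frac12$. Taking $(Dv_n,\mu\chi_n)$ in \eqref{vi3} and letting $n\to\infty$ proves \eqref{osc}.

Choose $c,C_1>0$ with $H(p,\mu)\geq2c|p|^\alpha-C_1(\mu^{\beta-1}+V)$, and define $h\geq0$ by
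\[
2C_1h^{\beta-1}=\bigl(c|Du|^\alpha-u_t^{\ac}-C_1V\bigr)^+.
\]
Then $h\,(H(Du,h)-u_t^{\ac})\geq ch|Du|^\alpha+C_1h^\beta$. Let $A$ be a measurable set on which $h$ and $Du$ are bounded, and take $(P,\mu)=\mathbf 1_A(Du,h)$ in \eqref{osc}. Using $H\leq C(|p|^\alpha+V)$ in the terms that contain the factor $m$, we get
\[
\int_A\bigl(ch|Du|^\alpha+C_1h^\beta\bigr)\leq C_2+C_2\int_Am|Du|^\alpha,
\]
with $C_2$ independent of $A$. Exhausting $\{ch\geq C_2m\}$ by such sets shows that $h^\beta$ is integrable there. Elsewhere $h\leq Cm$, so $h\in L^\beta(Q)$. The claim follows with $g:=2C_1h^{\beta-1}+C_1V$.
\end{proof}

\subsection{Recovering the System}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Let $(m,u)$ be a VI-solution. By Lemma~\ref{lem:coercive}, $u\in\cB$. By Young's inequality, \eqref{twopoint} holds for $(M,I,U)=(m,mb,u)$, with $\vartheta=0$ and $e=Cm|b|^{\alpha'}$. Lemma~\ref{lem:dual} gives $mu_t^{\ac},m|Du|^\alpha\in L^1(Q)$ and
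\[
\Delta:=\int_Qm\bigl(b\cdot Du-u_t^{\ac}\bigr)-B\geq0.
\]
Together with Jensen's inequality, it also gives
\[
\int_Qm|D(\zeta_n*u)|^\alpha\leq\int_Q(\zeta_n*m)|Du|^\alpha\leq C.
\]
Since $u\in L^\infty(0,T;L^1(\Tt^d))$, the fields $D(\zeta_n*u)$ belong to $\cP$. They form a bounded sequence in this weakly closed subspace, and they converge to $Du$ in $L^1$. Hence $Du\in\cP$.

We can now rewrite \eqref{vi3} as
\begin{equation}\label{vi4}
\Delta\leq\int_Q\Bigl((\mu-m)\bigl(u_t^{\ac}-H(P,\mu)\bigr)+\bigl(\mu D_pH(P,\mu)-mb\bigr)\cdot(P-Du)\Bigr).
\end{equation}
For $0\leq\mu\leq m+1$, the integrand is dominated by the integrable function
\[
C(1+m)\bigl(|u_t^{\ac}|+|P|^\alpha+|Du|^\alpha+m^{\beta-1}+V\bigr)+Cm|b|^{\alpha'}.
\]
By truncation, \eqref{vi4} therefore holds for all such $\mu$. The choice $(P,\mu)=(Du,m)$ gives $\Delta=0$.

Next, take $P=Du$ and $\mu=m+\lambda\eta$, where $|\eta|\leq1$ and $\eta\geq-m$. Dividing by $\lambda$ and letting $\lambda\downarrow0$ gives $\int_Q\eta\,(u_t^{\ac}-H(Du,m))\geq0$. Taking indicator functions for $\eta$ proves \eqref{hj}. Taking $\eta=-\min(m,1)$ then proves equality on $\{m>0\}$.

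Finally, take $\mu=m$ and $P=Du\pm\lambda P'$ with $P'\in\cP$. In the same way, $\int_Q(J-mb)\cdot P'=0$, where $J=mD_pH(Du,m)$. With $P'=D\varphi$, this shows that $(m,J)$ is a flow. With $P'=Du$, it turns $\Delta=0$ into \eqref{energy}. So $(m,u)$ is an MFG-solution.

The converse is \cite[Lemma~2.2]{GU}; we recall the argument. An MFG-solution has $m\in L^\beta(Q)$ by \eqref{B1}, and $Du\in L^\alpha(Q;\RR^d)$ by \eqref{hj} and \eqref{G}. Lemma~\ref{lem:graph}(a) gives $J\cdot(Du-Dv)-mu_t^{\ac}+\Phi(Dv,\mu)\geq0$. Integrating, and using \eqref{energy} and the transport equation, we obtain \eqref{vi2}. The additional terms in \eqref{vi} are non-negative.
\end{proof}

\section{Proof of Theorem~\ref{thm:unique}}\label{sec:unique}

Here Assumptions~\ref{A:mon} and~\ref{A:cong} hold. We prove (III) together with (I) and (II). For (I) and (II), we set $\vartheta=1$. For (III), we set $\vartheta=0$, assume that $\omega(m)^\alpha/m$ is non-increasing, and read $\cU,\cS$ as $\cU_g,\cS_g$ throughout.

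\subsection{The Two-Point Estimate}
Set $\omega(0):=\omega(0^+)$, and interpret $0/0$ as $0$. Let $v\in\cS(m)$, and let $k:=k(y,Dv,m)$. By \eqref{hj} and \eqref{G},
\begin{equation}\label{kbounds}
|Dv|\leq\omega(m)k^{1/\alpha},\qquad k\leq C(v_t^{\ac}+g),\qquad mk\in L^1(Q),
\end{equation}
where $g$ is a fixed large multiple of $m^{\beta-1}+V$. On $\{m=0\}$, this follows by letting the density tend to zero in \eqref{G}; in particular, $Dv=0$ a.e.\ there if $\omega(0)=0$.

If $u\in\cU(m)$, then $mk(y,Du,m)\in L^1(Q)$ by \eqref{G2} and the third condition of Definition~\ref{def:sol}. Hence $\cU(m)\subset\cS(m)$. By \eqref{G}, the flux of $(m,u)$ satisfies
\begin{equation}\label{Jbound}
|J|\leq C\frac m{\omega(m)}k^{1/\alpha'}.
\end{equation}

\begin{proposition}\label{prop:cross}
For $i=1,2$, let $m_i\in L^\beta(Q;\RR_0^+)$ and $v_i\in\cS(m_i)$, with $k_i,g_i$ as in \eqref{kbounds}. Let $(M,I)$ be a flow with $M=\frac12(m_1+m_2)$. Let $U\in\cB$, with $U\in BV(Q)$ if $\vartheta=1$. Suppose that
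\[
|I|\leq C\sum_i\frac{m_i}{\omega(m_i)}k_i^{1/\alpha'},\qquad|DU|\leq\sum_i\omega(m_i)k_i^{1/\alpha},\qquad k_1+k_2\leq C(U_t^{\ac}+g_1+g_2).
\]
Then \eqref{dual} holds.
\end{proposition}

\begin{proof}
We claim that, for $a,b,k,l\geq0$ and $\delta>0$,
\begin{equation}\label{young}
\frac a{\omega(a)}k^{1/\alpha'}\,\omega(b)\,l^{1/\alpha}\leq\delta(al+\vartheta bk)+C_\delta(ak+bl).
\end{equation}
We may assume $a>0$. If $b\leq a$, the left-hand side is at most $(ak)^{1/\alpha'}(al)^{1/\alpha}$, because $\omega$ is non-decreasing. If $b>a$, it is at most $(bk)^{1/\alpha'}(bl)^{1/\alpha}$, because $m/\omega(m)$ is non-decreasing. If $b>a$ and $\vartheta=0$, then $\omega(b)/\omega(a)\leq(b/a)^{1/\alpha}$, and it is at most $(ak)^{1/\alpha'}(bl)^{1/\alpha}$. In each case, Young's inequality gives \eqref{young}.

We apply \eqref{young} with $(a,k)=(m_i,k_i)(y)$ and $(b,l)=(m_j,k_j)(z)$, and sum over $i$ and $j$. For small $\delta$, this gives \eqref{twopoint} with $g=g_1+g_2$ and $e=C(m_1k_1+m_2k_2)$.

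It remains to check that $I\in L^1(Q;\RR^d)$. Recall that $k_i\geq1$. If $\vartheta=1$, then $k_i\in L^1(Q)$ and $m/\omega(m)\leq C(1+m)$, so $|I|\leq C\sum_i(1+m_i)k_i$. If $\vartheta=0$, then $m/\omega(m)\leq C(m^{1/\alpha'}+m)$, so $|I|\leq C\sum_i(1+m_ik_i)$. Hence Lemma~\ref{lem:dual} applies.
\end{proof}

\subsection{Comparison and Maximality}
The time-dependent convex combination in the next proof comes from \cite[Lemma~5.5]{GU}.

\begin{lemma}\label{lem:compare}
Let $u\in\cU(m)$ and $v\in\cS(m)$. If $v\geq u$ a.e., then
\begin{equation}\label{agree}
v=u\ \text{ a.e.\ in }\{m>0\},\qquad v(0)=u(0)\ \text{ a.e.\ in }\{m_0>0\}.
\end{equation}
Moreover, every $v\in\cS(m)$ that satisfies \eqref{agree} belongs to $\cU(m)$.
\end{lemma}

\begin{proof}
Let $v\geq u$, $\lambda(t):=(t+T)/(3T)$, and $U:=(1-\lambda)u+\lambda v$. Then
\[
U_t=(1-\lambda)u_t+\lambda v_t+\frac{v-u}{3T},\qquad\tfrac13\leq\lambda\leq\tfrac23.
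\]
By \eqref{kbounds} and \eqref{Jbound}, Proposition~\ref{prop:cross} applies with $m_1=m_2=m$, $(v_1,v_2)=(u,v)$, and $I=J$, the flux of $(m,u)$. Convexity and \eqref{hj} give
\[
J\cdot(Dv-Du)-m(v_t^{\ac}-u_t^{\ac})\leq m\bigl(H(Dv,m)-v_t^{\ac}\bigr)\leq0.
\]
Hence $J\cdot DU-mU_t^{\ac}\leq J\cdot Du-mu_t^{\ac}-m(v-u)/(3T)$. Combining \eqref{dual} with \eqref{energy}, we obtain
\[
\frac13\int_{\Tt^d}m_0\bigl(v(0)-u(0)\bigr)+\frac1{3T}\int_Qm(v-u)\leq0.
\]
Both integrands are non-negative, so \eqref{agree} follows.

If \eqref{agree} holds, then $\nabla^{\ac}v=\nabla^{\ac}u$ a.e.\ in $\{m>0\}$. Thus $(m,v)$ satisfies \eqref{hj} with equality there, has the same flux as $(m,u)$, and gives the same terms in \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}, maximality]
Fix $u\in\cU(m)$. By Section~\ref{sec:bv}, $\cS(m)$ is closed under maxima. Its elements satisfy \eqref{onesided} with the same function $g$, so they are bounded above by $u_T+\int_t^Tg$. Let $u^*$ be the essential supremum of the family $\cS(m)$. There is a non-decreasing sequence $v_n\in\cS(m)$ with $v_n\geq u$ and $v_n\to u^*$ a.e. By Lemma~\ref{lem:compare}, $v_n\in\cU(m)$ and $v_n=u$ a.e.\ in $\{m>0\}$.

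Let $s>0$, or $s=0$ if $\vartheta=1$. Then $v_n\to u^*$ in $L^1(Q_s)$. Since $v_n(s)\geq u(s)$, \eqref{onesided} bounds $|(v_n)_t|(Q_s)$ uniformly in $n$. The quantity $E$ in \eqref{B2} is the same for all $v_n$, so $Dv_n$ is bounded in $L^r(Q_s)$. Therefore $u^*\in\cB\cap BV(Q_s)$ and $Dv_n\rightharpoonup Du^*$ in $L^r(Q_s)$.

The map $p\mapsto H(y,p,m(y))$ is convex, lower semicontinuous, and bounded below by $-g(y)$. By weak lower semicontinuity, for $0\leq\varphi\in C_c^1(Q)$,
\[
\int_Q\varphi H(Du^*,m)\leq\liminf_{n\to\infty}\int_Q\varphi H(Dv_n,m)\leq-\int_Qu^*\varphi_t.
\]
Thus $u^*$ satisfies \eqref{hj}. Since $u^*=u$ a.e.\ in $\{m>0\}$, we have $mH(Du^*,m)\in L^1(Q)$, and $u^*\in\cS(m)$. Lemma~\ref{lem:compare} now gives $u^*\in\cU(m)$ and the stated description of $\cU(m)$. Two greatest elements of $\cS(m)$ coincide, so $u^*$ is unique.
\end{proof}

\subsection{Uniqueness of the Density}

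\begin{proof}[Proof of Theorem~\ref{thm:unique}, uniqueness]
For $i=1,2$, let $u_i\in\cU(m_i)$, with flux $J_i$. Set $X_i:=(-m_i,J_i)$ and $\xi_i:=\nabla^{\ac}u_i$. Proposition~\ref{prop:cross} applies to $I=\frac12(J_1+J_2)$ and $U=\frac12(u_1+u_2)$. By \eqref{energy} and \eqref{dual},
\[
\frac12\int_Q(X_1\cdot\xi_1+X_2\cdot\xi_2)\leq\int_{\Tt^d}m_0U(0)-\int_{\Tt^d}u_T\,dM(T)\leq\frac14\int_Q(X_1+X_2)\cdot(\xi_1+\xi_2).
\]
Since each $X_i\cdot\xi_i$ is integrable, this means that $\int_Q(X_1-X_2)\cdot(\xi_1-\xi_2)\leq0$. By parts (a) and (d) of Lemma~\ref{lem:graph}, $m_1=m_2$ a.e.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

\subsection{An Infinite Initial Value}
We place a large reward in a thin cusp inside the vacuum, where it is too costly for the population to reach.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(I)]
We may assume that $m_0=0$ on $\{|x|\leq R\}$, with $0<R<\frac14$. For small $a>0$, the function $u:=-a\,t^{1-\alpha'}\bigl((R-|x|)^+\bigr)^{\alpha'}$ belongs to $\cB$ and satisfies
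\[
u_t-\frac1\alpha|Du|^\alpha=c_0\Bigl(\frac{(R-|x|)^+}t\Bigr)^{\alpha'},\qquad c_0:=a(\alpha'-1)-\frac{(a\alpha')^\alpha}\alpha>0.
\]
Define
\[
V_1:=c_0\Bigl(\frac R{2t}\Bigr)^{\alpha'}\mathbf 1_{\{|x|<\frac R2e^{-1/t}\}},\qquad V_0:=m_0^{\beta-1}+V_1.
\]
Then $V_0\in L^q(Q)$ for every finite $q$, and $u_t\geq\frac1\alpha|Du|^\alpha+V_1$. Since $u=V_1=0$ on $\{m_0>0\}$, the pair $(m_0,u)$ is a generalized MFG-solution with zero flux.

Let $(m,v)$ be any generalized MFG-solution. By Theorem~\ref{thm:unique}(III), $m=m_0$. Hence $v_t\geq\frac1\alpha|Dv|^\alpha+V_1\geq0$. Integrating from $s$ to $T$ gives, for some $c>0$,
\[
v(s,x')\leq C-cs^{1-\alpha'}\qquad\text{for a.e.\ }x'\text{ with }|x'|<\tfrac R2e^{-1/s}.
\]
For each $b\in\RR^d$, we also have $v_t+b\cdot Dv\geq-|b|^{\alpha'}/\alpha'$. Integrating along lines from time $s/2$ to time $s$, and using Fubini's theorem, we get
\[
v(0,x)\leq v(s/2,x)\leq v(s,x')+Cs^{1-\alpha'}|x-x'|^{\alpha'}\qquad\text{for a.e.\ }(x,x').
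\]
Therefore $v(0,x)\leq C-s^{1-\alpha'}\bigl(c-C(|x|+e^{-1/s})^{\alpha'}\bigr)$ a.e. Letting $s\to0$ along a sequence shows that $v(0,x)=-\infty$ for a.e.\ $x$ in a small ball.
\end{proof}

\subsection{The Endpoint of the Congestion Range}
When $(\alpha,\tau,\kappa)=(2,2,0)$, condition \eqref{W4} fails. We choose data that force mass to cross a vacuum.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(II)]
Let $a\not\equiv0$ be a smooth, even, non-negative function on $\RR/\mathbb Z$, supported in $(-\frac18,\frac18)$. Define
\[
m:=(2T-t)a(x_1)+(T+t)a(x_1-\tfrac12),\qquad J:=e_1\int_0^{x_1}\bigl(a(s-\tfrac12)-a(s)\bigr)\,ds.
\]
Then $m_t=\div J$. Since $mJ$ is periodic and odd in $x_1$, there is a smooth periodic $u(t,x_1)$ with $Du=mJ$. We take $m_0:=m(0)$, $u_T:=u(T)$, and $V_0:=u_t-\frac12|J|^2+m$. Set $X:=(-m,J)$ and $\xi:=\nabla u$.

Suppose that $(\tilde m,\tilde u)$ is a generalized MFG-solution with flux $\tilde J$, and set $\tilde X:=(-\tilde m,\tilde J)$ and $\tilde\xi:=\nabla^{\ac}\tilde u$. We claim that
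\begin{equation}\label{strong}
(X-\tilde X)\cdot(\xi-\tilde\xi)\geq(m-\tilde m)^2\qquad\text{a.e.\ in }Q.
\end{equation}
Where $\tilde m>0$, apply \eqref{mon} for the Hamiltonian $|p|^2/(2m^2)$ to $(D\tilde u,\tilde m)$ and $((m+\delta)J,m+\delta)$, and let $\delta\downarrow0$. Where $\tilde m=0$, \eqref{hj} forces $D\tilde u=0$ and $\tilde u_t^{\ac}\geq V_0$, so the left-hand side is at least $\frac12m|J|^2+m^2$. This proves \eqref{strong}.

Since $X$ and $u$ are smooth, integration by parts gives
\begin{align*}
\int_{Q_s}(X-\tilde X)\cdot\xi&=\int_{\Tt^d}u(s)\,d(m-\tilde m)(s)-\int_{\Tt^d}u_T\,d(m-\tilde m)(T),\\
\int_{Q_s}X\cdot\tilde\xi&\geq\int_{\Tt^d}m(s)\tilde u(s)-\int_{\Tt^d}m(T)u_T.
\end{align*}
As $m(s)\leq2m_0$, \eqref{onesided} and dominated convergence give $\int m(s)\tilde u(s)\to\int m_0\tilde u(0)$ as $s\downarrow0$. Combining these relations with \eqref{energy} for $(\tilde m,\tilde u)$ yields $\int_Q(X-\tilde X)\cdot(\xi-\tilde\xi)\leq0$. By \eqref{strong}, $\tilde m=m$.

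Now let $\chi(x_1)$ be smooth, equal to $1$ near the support of $a$, and equal to $0$ near the support of $a(\cdot-\frac12)$. Since $\tilde J=0$ where $m=0$, we have $\tilde J\cdot D\chi=0$ a.e. Hence $\int\chi\,m(t)$ is constant in $t$. But this integral equals $(2T-t)\int a$, a contradiction.
\end{proof}

\end{document}
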